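\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
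\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{GL}
\newcommand{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Pappas--Rapoport equations for several matrices]{On the Pappas--Rapoport equations \\ for several matrices and for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah, Weekes and Yacobi proved the conjecture of Pappas and Rapoport that the equations $A^e=0$ and $\det(\lambda-A)=\lambda^n$ define a reduced scheme. We extend their theorem from modules over $\kk[x]/(x^e)$ to modules over a large class of monomial algebras, in every characteristic, and we find its exact range in two families. For matrices with $A_iA_j=0$ $(i\neq j)$ and $A_i^{e_i}=0$, it holds in all sizes if and only if at most two of the $e_i$ exceed $2$. For a string algebra, it holds for all dimension vectors if and only if no minimal relation crosses itself. The proof constructs a Frobenius splitting by contracting Steinberg modules along the quiver.
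\end{abstract}

\maketitle

\section{Introduction}

Special fibers of local models of Shimura varieties are often given by matrix equations, and flatness then turns on whether those equations generate a radical ideal. For the standard model for $\GL_d$, Pappas and Rapoport were led to the scheme
\begin{equation}
\cN_{n,e}=\left\{A\in\Mat_{n\times n}\mid A^e=0,\ \det(\lambda-A)=\lambda^n\right\},
\end{equation}
which they conjectured to be reduced (\cite[Conjecture 5.8]{PR}). Weyman (\cite{Weyman}) proved this in characteristic zero and for $e=2$. Muthiah, Weekes and Yacobi (\cite{MWY}) proved it over every field $\kk$.

The scheme $\cN_{n,e}$ parameterizes modules over $\kk[x]/(x^e)$ subject to a determinant condition. We ask for which other algebras the theorem is true. Our first answer concerns several matrices. For a sequence $\be=(e_1,\dots,e_m)$ of positive integers, put
\[
\cN_{n,\be}=\left\{(A_1,\dots,A_m)\in\Mat_{n\times n}^m\mid A_iA_j=0\ (i\neq j),\ A_i^{e_i}=0,\ \det(\lambda-A_i)=\lambda^n\right\}.
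\]

\begin{Theorem}\label{thm:matrices}
If at most two of the $e_i$ exceed $2$, then $\cN_{n,\be}$ is reduced for every $n$, and it is Frobenius split in positive characteristic. If at least three of the $e_i$ exceed $2$, then $\cN_{6,\be}$ is non-reduced over every field.
\end{Theorem}

The theorem of \cite{MWY} is the case $m=1$. The case $m=2$ replaces the line by a node, and gives the ideal of the variety of pairs of matrices with $AB=BA=A^a=B^b=0$.

\subsection{The spaces $\cN_{\Lambda,\bd}$}

Let $Q$ be a finite quiver; we compose paths from right to left. A \emph{monomial algebra} will mean a finite-dimensional algebra $\Lambda=\kk Q/I$, where $I$ is generated by paths of length at least two. A \emph{relation} is a path in $I$ with no proper subpath in $I$. For a dimension vector $\bd=(d_v)$, let $\cN_{\Lambda,\bd}$ be the scheme of representations $(A_\alpha)$ of $Q$ on the spaces $\kk^{d_v}$ such that
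\begin{equation}\label{eq:definition}
\begin{aligned}
A_r&=0&&\text{for every relation $r$,}\\
\det(\lambda-A_c)&=\lambda^{d_v}&&\text{for every oriented cycle $c$ based at a vertex $v$.}
\end{aligned}
\end{equation}
Here $A_q$ is the product of the matrices along a path $q$. The second line does not change the set of $\kk$-points.

A \emph{passage} at a vertex $v$ is a path $\beta\alpha\notin I$ of length two with middle vertex $v$. We call $\Lambda$ \emph{stringlike} if each vertex has at most two passages, and two different passages $\beta\alpha$, $\beta'\alpha'$ at a vertex always have $\alpha\ne\alpha'$ and $\beta\neq\beta'$. The \emph{string algebras} of \cite{BR} are the stringlike algebras in which at most two arrows start and at most two arrows end at each vertex. A relation of a stringlike algebra \emph{crosses itself} if it contains two different passages at the same vertex. For example, take an arrow $\alpha$ into $v$, a loop $\epsilon$ at $v$ and an arrow $\beta$ out of $v$, with relations $\epsilon^2$, $\beta\alpha$ and $\beta\epsilon\alpha$. The last relation crosses itself.

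\begin{Theorem}\label{thm:strings}
For a stringlike algebra $\Lambda$, and in particular for a string algebra, the following are equivalent.
\begin{enumerate}
\item[(a)] The scheme $\cN_{\Lambda,\bd}$ is reduced for every $\bd$.
\item[(b)] No relation of $\Lambda$ crosses itself.
\end{enumerate}
When these hold and $\kk$ has positive characteristic, every $\cN_{\Lambda,\bd}$ is Frobenius split.
\end{Theorem}

The positive parts of both theorems follow from Theorem \ref{thm:main}, which applies to a larger class of monomial algebras that we call orderable. Outside the two families above we prove only this sufficient condition. We do not classify all monomial algebras, and we do not treat non-monomial relations.

\subsubsection{Earlier work}
Modules over $\kk[x,y]/(xy,x^a,y^b)$ were classified by Gelfand and Ponomarev (\cite{GP}), and Schr\"oer (\cite{Schroer}) found the irreducible components of their module varieties. For $AB=BA=0$ without nilpotency conditions, equations are due to Strickland (\cite{Strickland}) and Frobenius splitting to Mehta and Trivedi (\cite{MT}). Equations are also known for varieties of complexes (\cite{DS}) and for equioriented quivers of type $A$ (\cite{LM}). Kinser and L\H{o}rincz (\cite{KL}) found the ideals of the components for algebras with radical square zero in characteristic zero, and L\H{o}rincz (\cite{Lorincz}) treated arbitrary characteristic. Gei\ss, Labardini-Fragoso and Schr\"oer (\cite[Theorem 1.2]{GLS}) proved that module schemes of gentle algebras without loops are generically reduced; compare Corollary \ref{cor:no-determinant}. The difficulty for a general string algebra is that the same arrow may lie both on a quadratic relation and on a long one, so that the equations do not separate into problems of these known kinds.

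\subsection{Our approach}

We work in characteristic $p$, with all matrices of the same size. A single relation, together with its determinant condition, generates a radical ideal. This follows from the argument of \cite[\S 3.1]{MWY}, carried out in an affine flag variety (Proposition \ref{prop:radical}). To add these ideals together we need one Frobenius splitting that respects their sum.

We attach to each arrow a tensor made from two copies of the Steinberg module, with one factor at the head of the arrow and one at its tail. We then multiply the factors at each vertex in a chosen order. Every order gives a splitting (Lemma \ref{lem:top}). The splitting is compatible with a given relation if the factors along that relation are suitably adjacent (Proposition \ref{prop:one-relation}). Usually no single order does this for all the relations. However, the two factors that meet in a quadratic relation commute modulo the Frobenius power of its ideal (Proposition \ref{prop:commute}), so we may use a different order for each relation.

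The use of the Steinberg module to produce splittings is classical (see \cite[\S 2.3]{BK}). For one matrix our splitting is a variant of that of Mehta and van der Kallen (\cite{MvdK}). The device of ordering the ends of the edges at each vertex is borrowed from Fock and Rosly (\cite{FR}). The positive results are proved in \S\ref{sec:main} and the converses in \S\ref{sec:sharp}.

\section{Preliminaries}

Our schemes are defined over $\ZZ$, and prime fields are perfect, so their reducedness depends only on the characteristic. We therefore take $\kk$ algebraically closed. In this section it has characteristic $p>0$.

\subsection{Frobenius powers}\label{sec:frobenius}

Let $R=\kk[x_1,\dots,x_N]$. For an ideal $\fa$, write $\fa^{[p]}$ for the ideal generated by the $p$-th powers of its elements. Each $f\in R$ is uniquely a sum $\sum_u x^uf_u^p$ over $u\in\{0,\dots,p-1\}^N$, and $f\in\fa^{[p]}$ if and only if every $f_u$ lies in $\fa$. Hence $\fa\mapsto\fa^{[p]}$ commutes with arbitrary intersections. We say that $F\in R$ is \emph{compatible} with $\fa$ if $F\fa\subset\fa^{[p]}$. The ideals compatible with $F$ are closed under sums and intersections.

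Put $\nu=\prod_i x_i^{p-1}$. For a matrix of variables $A$, we write $\nu(A)$ for the corresponding monomial in its entries. If the variables have positive weights, then
\begin{equation}\label{eq:weights}
\text{every monomial other than $\nu$ of weight at least that of $\nu$ lies in $(x_1^p,\dots,x_N^p)$.}
\end{equation}
In particular, the top degree part of $R/(x_1^p,\dots,x_N^p)$ is the line spanned by $\nu$. Any product of special linear groups acting linearly on the variables acts trivially on this line.

Suppose that $F$ is homogeneous of degree $(p-1)N$ and contains $\nu$ with coefficient $1$. Then $f\mapsto(Ff)_{(p-1,\dots,p-1)}$ is a Frobenius splitting of $R$, and it preserves each ideal $\fa$ compatible with $F$. So $R/\fa$ is Frobenius split, and hence reduced (see \cite{Fedder} and \cite[Chapter 1]{BK}).

We will test membership in Frobenius powers on slices.

\begin{Lemma}\label{lem:slice}
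Let a linear algebraic group $G$ act linearly on a vector space $X$. Let $x\in X$, and let $\Sigma=x+X'$ be an affine subspace with $\fg x+X'=X$. Let $\fn\subset\kk[\Sigma]$ be the ideal of $x$, and let $\fa\subset\kk[X]$ be the ideal of $\overline{Gx}$. If a $G$-stable subspace $U\subset\kk[X]$ restricts into $\fn^{[p]}$, then $U\subset\fa^{[p]}$.
\end{Lemma}

\begin{proof}
The action map $G\times\Sigma\to X$ pulls $U$ back into $\kk[G]\otimes\fn^{[p]}$. It is smooth at $(1,x)$, so on completed local rings it amounts to adjoining variables. Thus $U\subset\fm_x^{[p]}$, where $\fm_x$ is the maximal ideal of $x$. Now translate by $G$ and intersect.
\end{proof}

\subsection{The Steinberg module}

Let $S$ be the simple $\GL_n$-module with highest weight $(p-1)(n-1,\dots,1,0)$, and put $E=\End(S)$. Since $S$ is a subquotient of $\bigotimes_{k=1}^{n-1}(\bigwedge^k\kk^n)^{\otimes(p-1)}$, the action extends to a multiplicative polynomial map $A\mapsto S(A)$ from $\Mat_{n\times n}$ to $E$. By a \emph{coefficient of $S$} we mean a linear combination of the entries of $S(A)$. A coefficient $f$ is homogeneous of degree $(p-1)\binom n2$, and
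\begin{equation}\label{eq:minors}
\det(A)^{p-1}f(A)\in\prod_{k=1}^n\fd_k(A)^{p-1},
\end{equation}
where $\fd_k(A)$ is the ideal of $k\times k$ minors.

Comparing highest weights shows that $S\cong S^\vee\otimes\det^{(p-1)(n-1)}$. The resulting bilinear form is unique up to a scalar, so it is symmetric or skew-symmetric. Taking adjoints gives an anti-involution $X\mapsto X^*$ of $E$, with $S(A)^*=\det(A)^{(p-1)(n-1)}S(A)^{-1}$ for invertible $A$. For $X,Y\in E$ define
\[
\theta(A)X=\det(A)^{p-1}S(A)\,X\,S(A)^*,\qquad \theta'(A)Y=\det(A)^{p-1}S(A)^*\,Y\,S(A).
\]
Then $\theta(AB)=\theta(A)\theta(B)$ and $\theta'(AB)=\theta'(B)\theta'(A)$, and both operators commute with $*$. For invertible $A$ they are $\det(A)^{(p-1)n}$ times conjugation by $S(A)$ and by $S(A)^{-1}$, respectively.

Fix a weight basis of $S$ beginning with a highest weight vector, and let $e_{ij}\in E$ be the matrix units. Our basic tensor is
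\begin{equation}\label{eq:Theta}
\Theta(A)=\sum_{i,j}\theta(A)e_{ij}\otimes e_{ji}=\sum_{i,j}e_{ij}\otimes\theta'(A)e_{ji}.
\end{equation}
We abbreviate it as $\Theta(A)=\sum H\otimes T$, and call $H$ and $T$ the head and tail factors. We have
\begin{equation}\label{eq:entries}
\sum H_{ab}T_{ji}=\det(A)^{p-1}S(A)_{ai}\,(S(A)^*)_{jb},\qquad\quad \sum H^*\otimes T=\sum H\otimes T^*.
\end{equation}
Writing $X^*=J^{-1}X^{\mathsf t}J$ with $J^{\mathsf t}=\pm J$, we find $\sum_{i,j}e_{ij}^*Ye_{ji}=\pm Y^*$. Hence
\begin{equation}\label{eq:loops}
\sum HT=\det(A)^{p-1}\tr(S(A))\,S(A),\qquad \sum H^*T=\pm\det(A)^{p-1}S(A^2).
\end{equation}

\begin{Lemma}\label{lem:top}
The tensor $\Theta(A)$ is homogeneous of degree $(p-1)n^2$, and the coefficient of $\nu(A)$ in it is $1\otimes 1$.
\end{Lemma}

\begin{proof}
The degree is clear. By \S\ref{sec:frobenius}, the coefficient is invariant under $\SL_n\times\SL_n$, acting by conjugation on the two factors of $E\otimes E$. By Schur's lemma it is a multiple of $1\otimes1$. Let $\Delta_k$ and $\Delta'_k$ be the upper left and lower right $k\times k$ minors of $A$. Gauss decomposition gives $S(A)_{11}=\prod_{k<n}\Delta_k^{p-1}$, and Jacobi's formula for the minors of $A^{-1}$ gives $(S(A)^*)_{11}=\prod_{k<n}(\Delta'_k)^{p-1}$. Thus
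\[
\sum H_{11}T_{11}=\Big(\det(A)\prod_{k<n}\Delta_k\Delta'_k\Big)^{p-1}.
\]
The antidiagonals of these $2n-1$ minors partition the entries of $A$. So for an antidiagonal term order the leading term is $\nu(A)$.
\end{proof}

\subsection{Cyclic quivers}

Consider the cyclic quiver with spaces $V_i=\kk^n$ for $i\in\ZZ/l$ and generic matrices $A_i:V_{i-1}\to V_i$. Put $B=A_l\cdots A_1$. For $l=1$ the next proposition is the theorem of \cite{MWY}. Its proof is theirs, combined with Lusztig's embedding of nilpotent representations in an affine flag variety (\cite[\S 11]{Lusztig}).

\begin{Proposition}\label{prop:radical}
For any finite set of paths $r$ of positive length, the entries of the $A_r$ and the coefficients of $\det(\lambda-B)-\lambda^n$ generate a radical ideal.
\end{Proposition}

\begin{proof}
Let $\cV$ be the space of sequences $(v_j)_{j\in\ZZ}$ in $\kk^n$ with $v_j=0$ for $j\gg0$. Let $t$ lower indices by $l$, so that $\cV\cong\kk((t))^{nl}$. Let $L_i^0$ be the lattice of sequences supported in $j\leq i$, and let $\Fl$ be the partial affine flag variety of $\SL_{nl}$ through $L^0_\bullet$. It parameterizes chains of lattices $L_i\subset L_{i+1}$ with locally free quotients of rank $n$, such that $tL_i=L_{i-l}$ and $\det L_i=\det L_i^0$ (see \cite[\S 3]{Gortz}). Each Schubert variety is Frobenius split compatibly with its Schubert subvarieties (\cite[Ch.~VIII]{Mathieu}, \cite[\S 4]{Faltings}). Consequently any scheme-theoretic intersection of reduced finite unions of Schubert varieties is reduced.

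For $s\geq0$ consider the closed subschemes
\[
\cY_{i,s}=\{L_i\subset L^0_{i+s}\},\qquad \cY'_{i,s}=\{L_i^0\subset L_{i+s}\}
\]
of $\Fl$. The first is a bundle of partial flag varieties over the scheme of lattices $L\subset L^0_{i+s}$ with $\det L=t^{ns}\det L^0_{i+s}$. The last condition says that $L^0_{i+s}/L$ has rank $ns$ and that $t$ acts on it with characteristic polynomial $\lambda^{ns}$. As in \cite[Theorem 4.1]{PR}, the frame bundle of this quotient is open in the product of an affine space and the nilpotent cone of $\mathfrak{gl}_{ns}$, which is reduced. So $\cY_{i,s}$ is reduced, and by duality so is $\cY'_{i,s}$. Both are projective and stable under an Iwahori subgroup fixing $L^0_\bullet$. They are therefore reduced finite unions of Schubert varieties.

The opposite big cell is open in $\Fl$. It is identified, by $g\mapsto gL^0_\bullet$, with the ind-scheme of finite sums $g=1+g_1+g_2+\cdots$ of determinant $1$, where $g_s$ commutes with $t$ and raises indices by $s$. On this cell, the intersection of the $\cY_{i,1}$ is given by $g_s=0$ for $s\geq2$. Write $g=1-A$, where $A$ has components $A_1,\dots,A_l$. Since $\det g=\det(1-t^{-1}B)$, the remaining equation is $\det(\lambda-B)=\lambda^n$. By the Cayley--Hamilton theorem, $g^{-1}=\sum_s A^s$ is then a finite sum. The condition $g^{-1}L_i^0\subset L^0_{i+s}$ defining $\cY'_{i,s}$ becomes $A_r=0$, where $r$ is the path of length $s+1$ starting at $i$. So the scheme in the statement is open in an intersection of schemes $\cY_{i,1}$ and $\cY'_{i,s}$, and it is reduced.
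\end{proof}

\section{The main proof}\label{sec:main}

We keep the assumption that $\kk$ has characteristic $p>0$ until Theorem \ref{thm:main}.

\subsection{One relation}

We continue with the cyclic quiver. Let $f_0,\dots,f_l$ be coefficients of $S$, and put
\[
\Phi=\prod_{i=1}^l\det(A_i)^{p-1}f_i(A_i).
\]

\begin{Proposition}\label{prop:orbits}
Let $\OO$ be the orbit under $G=\GL_n^l$ of a nilpotent representation $x$. Then $\Phi\cdot\tr S(B)$ is compatible with the ideal of $\overline{\OO}$. If $l=1$ and $x^2=0$, the same holds for $\det(A_1)^{p-1}f_0(A_1^2)$.
\end{Proposition}

\begin{proof}
As the $f_i$ vary, the polynomials of either kind span a $G$-stable space. We will construct a slice $\Sigma$ at $x$ whose coordinates have positive weights, with sum $W$. By Lemma \ref{lem:slice} and \eqref{eq:weights}, it then suffices to show that all monomials in the restrictions of these polynomials to $\Sigma$ have weight at least $(p-1)W$.

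\emph{The slice.} Choose a basis of $\bigoplus_iV_i$ made of Jordan chains
\[
v_{a,1}\mapsto\cdots\mapsto v_{a,\mu_a}\mapsto0,\qquad v_{a,k}\in V_{s_a+k-1},
\]
for $x$, and put $t_a=s_a+\mu_a\in\ZZ/l$. Set $\deg v_{a,k}=2k-\mu_a-1$. Give the elementary map $v\mapsto u$ between basis vectors the weight $\deg v-\deg u$ as an element of $\fg$, and the weight $2+\deg v-\deg u$ as an element of the representation space $X$. Then $x$ has weight $0$, and the commutator with $x$ is a weight-preserving map $\fg\to X$.

Consider the triples $(a,b,h)$ with $0\leq h\leq\min(\mu_a,\mu_b)$ and $s_a+h=t_b$ in $\ZZ/l$. Put $w(a,b,h)=\mu_a+\mu_b-2h$. The usual computation for a pair of Jordan blocks gives the following bases.
\begin{itemize}
\item The cokernel of $\fg\to X$ has a basis given by the elementary maps $v_{b,\mu_b}\mapsto v_{a,h+1}$, for the triples with $h<\min(\mu_a,\mu_b)$. Their weights are $w(a,b,h)>0$.
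\item The kernel has a basis given by the homomorphisms from chain $a$ to chain $b$ sending $v_{a,1}$ to $v_{b,\mu_b+1-h}$, for the triples with $h>0$. Their weights are $-w(a,b,h)$.
\end{itemize}
Let $\Sigma$ be $x$ plus the span of the elementary maps in the first list; for $l=1$ this is Arnold's slice (\cite{Arnold}). Give the corresponding coordinate $y_{a,b,h}$ the weight $w(a,b,h)$. Scaling the coordinates by these weights is the restriction of the action
\begin{equation}\label{eq:scaling}
A\longmapsto\tau^2\kappa(\tau)^{-1}A\,\kappa(\tau),\qquad\text{where }\kappa(\tau)v=\tau^{\deg v}v.
\end{equation}

\emph{The total weight.} Let $W$ and $W'$ be the sums of $w$ over the first and second lists. The weights of $X$ add up to $2ln^2$ and those of $\fg$ add up to $0$. So $W+W'=2ln^2$.

Let $C_i=\{a\mid s_a=i\}$ and $C'_i=\{b\mid t_b=i\}$. Both have cardinality $c_i$, the corank of $x:V_{i-1}\to V_i$. The difference $W-W'$ is the sum of $w$ over the triples with $h=0$, minus its sum over those with $h=\min(\mu_a,\mu_b)$. The former correspond to the pairs $(a,b)\in C_i\times C_i'$ and contribute $\mu_a+\mu_b$. The latter contribute $|\mu_a-\mu_b|$ once for each unordered pair in a set $C_i$, and once for each unordered pair in a set $C'_i$.

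For a set $C$ of $c$ chains with lengths $\mu_1\leq\dots\leq\mu_c$, put $m(C)=\sum_{k=1}^c(\mu_1+\dots+\mu_k)$. Then
\[
c\sum_k\mu_k-\sum_{k<k'}(\mu_{k'}-\mu_k)=2m(C)-\sum_k\mu_k.
\]
It follows that $W-W'=2\sum_i\big(m(C_i)+m(C'_i)\big)-2ln$, and so
\begin{equation}\label{eq:W}
W=ln(n-1)+\sum_i\big(m(C_i)+m(C'_i)\big).
\end{equation}

\emph{The estimates.} On $\Sigma$, column operations and permutations bring $A_i$ to the form $\diag(1_{n-c_i},Y_i)$, where $Y_i=(y_{a,b,0})_{a\in C_i,\,b\in C'_i}$. So $\fd_{n-c_i+k}(A_i)=\fd_k(Y_i)$ for $1\le k\le c_i$. The entry $y_{a,b,0}$ has weight $\mu_a+\mu_b$. By \eqref{eq:minors}, all monomials of $\det(A_i)^{p-1}f_i(A_i)$ therefore have weight at least $(p-1)(m(C_i)+m(C_i'))$. The polynomial $\tr S(B)$ is $G$-invariant and homogeneous of degree $l(p-1)\binom n2$. By \eqref{eq:scaling} it has weight $(p-1)ln(n-1)$. Comparison with \eqref{eq:W} proves the first assertion.

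Now let $l=1$, and let $x$ have square zero and rank $q$. Then \eqref{eq:W} gives $W=2n^2-2q(n-q)$. The weights of $\kappa$ on $\kk^n$ are $1$ and $-1$, each $q$ times, and $0$. So its weights on $S$ have absolute value at most $(p-1)q(n-q)$. By \eqref{eq:scaling}, all monomials of $\det(A_1)^{p-1}f_0(A_1^2)$ have weight at least
\[
(p-1)\big(2n+2n(n-1)-2q(n-q)\big)=(p-1)W.\qedhere
\]
\end{proof}

We write $(B)$ for the ideal generated by the entries of a matrix $B$, and $\fj$ for the ideal of $\cN_{n,2}$.

\begin{Proposition}\label{prop:one-relation}
With the notation above:
\begin{enumerate}
\item[(a)] $\Phi\cdot\tr S(B)$ is compatible with each of the ideals in Proposition \ref{prop:radical}.
\item[(b)] The ideal $(B)$ is radical, and $\Phi\cdot f_0(B)$ is compatible with it.
\item[(c)] $\det(A)^{p-1}f_0(A^2)$ is compatible with $\fj$.
\end{enumerate}
\end{Proposition}

\begin{proof}
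By Proposition \ref{prop:radical}, the ideals in (a) and (c) are intersections of ideals of nilpotent orbit closures. So Proposition \ref{prop:orbits} applies.

For (b), lengthen the cycle by one more matrix $A'$. The ideal $(B)+(A')$ contains the determinant condition for $A'B$, so it is one of the ideals in Proposition \ref{prop:radical}. Hence $(B)$ is radical. By (a), the polynomial
\[
\Phi\cdot\det(A')^{p-1}(S(A')^*)_{jb}\cdot\tr S(A'B)
\]
multiplies $(B)$ into $(B)^{[p]}+(A')^{[p]}$. Taking the coefficient of $\nu(A')$ sends this ideal into $(B)^{[p]}$. By \eqref{eq:entries} and Lemma \ref{lem:top}, it sends the displayed polynomial to $\Phi\cdot S(B)_{jb}$.
\end{proof}

\subsection{Commuting across a quadratic relation}

\begin{Proposition}\label{prop:commute}
Let $A$ and $B$ be independent generic $n\times n$ matrices.
\begin{enumerate}
\item[(a)] For $X,Y\in E$, the entries of $[\theta(A)X,\theta'(B)Y]$ lie in $(BA)^{[p]}$.
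\item[(b)] If $\Theta(A)=\sum H\otimes T$, the entries of $\sum[H,T]$ and $\sum[H^*,T]$ lie in $\fj^{[p]}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $\GL_n^3$ act by $(A,B)\mapsto(g_1Ag_0^{-1},g_2Bg_1^{-1})$. As $X$ and $Y$ vary, the entries in question span a stable subspace. The ideal $(BA)$ is radical. Its zero set is the union of the orbit closures of the points $(\diag(1_q,0),\diag(0,1_s))$ with $q+s=n$. At such a point consider the affine subspace
\[
A=\begin{pmatrix}1_q&0\\0&N\end{pmatrix},\qquad
B=\begin{pmatrix}N'&0\\Z&1_s\end{pmatrix}=\begin{pmatrix}N'&0\\0&1_s\end{pmatrix}u,\qquad
u=\begin{pmatrix}1_q&0\\Z&1_s\end{pmatrix}.
\]
It is transverse to the orbit: $g_0$ moves the upper blocks of $A$, $g_2$ moves the right blocks of $B$, and $g_1$ moves the lower left block of $A$. By Lemma \ref{lem:slice} we may compute on this subspace, modulo the $p$-th powers of the entries of $N$, $N'$ and $Z$.

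Write $S=S_0\oplus\dots\oplus S_m$, where $m=(p-1)qs$ and $\diag(1_q,\tau1_s)$ acts on $S_k$ by $\tau^{(p-1)\binom s2+k}$. The extreme graded pieces of a simple module are simple for the Levi subgroup (\cite[II.2.11]{Jantzen}). Comparing highest weights, we may identify both $S_0$ and $S_m$, as $\SL_q\times\SL_s$-modules, with $S'\otimes S''$, where $S'$ and $S''$ are the Steinberg modules of the two factors.

Replacing $N$ by $\tau N$ shows that the block $S_k\to S_{k'}$ of $\theta(A)X$ is homogeneous in $N$ of degree $(p-1)ns+k'-k$. This is at least $(p-1)s^2$, with equality only for the block $S_m\to S_0$. By \eqref{eq:weights},
\[
\theta(A)X\equiv\nu(N)\,\xi
\]
for a constant $\xi\in\Hom(S_m,S_0)\subset E$. Replacing $N$ by $hN$ with $h\in\SL_s$ shows that $\xi$ commutes with $\SL_s$. Thus $\xi=\xi'\otimes1$. The same argument for $N'$ gives
\[
\theta'(B)Y\equiv\nu(N')\,S(u^{-1})\,\eta\,S(u),\qquad \eta=1\otimes\eta''\in\Hom(S_m,S_0).
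\]
The block $S_0\to S_m$ of $S(u)$ is homogeneous of degree $m$ in $Z$, so it is congruent to $\nu(Z)\iota$ for a constant map $\iota$. This map commutes with $\SL_q\times\SL_s$, so it is a scalar on $S'\otimes S''$. The same block of $S(u^{-1})$ is congruent to $\nu(-Z)\iota=\nu(Z)\iota$. Since $\nu(Z)S(u^{\pm1})\equiv\nu(Z)$, the two products in the commutator are congruent to
\[
\nu(N)\nu(N')\nu(Z)\,\xi\iota\eta\qquad\text{and}\qquad\nu(N)\nu(N')\nu(Z)\,\eta\iota\xi.
\]
They are equal because $\xi'\otimes1$ commutes with $1\otimes\eta''$.

(b) Since $\fj$ is radical, it suffices to work in $R=\kk[\Mat_{n\times n}]/\fm_x^{[p]}$ for a matrix $x$ with $x^2=0$. Let $E_1,E_2\subset E$ be the smallest subspaces such that $\theta(A)X\in E_1\otimes R$ and $\theta'(A)Y\in E_2\otimes R$ for all $X,Y\in E$. Both are stable under $*$. By (a) at the point $(x,x)$, the commutators $[\theta(A)X,\theta'(B)Y]$ vanish in $E\otimes R\otimes R$. Applying linear forms to the two copies of $R$ gives $[E_1,E_2]=0$. The two expressions in \eqref{eq:Theta} show that $\Theta(A)\in E_1\otimes E_2\otimes R$, and the claim follows.
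\end{proof}

\subsection{Orderable algebras}

Let $\Lambda$ be a monomial algebra and $v$ a vertex. Suppose that we number the arrows ending at $v$ as $\alpha_1,\dots,\alpha_a$ and the arrows starting at $v$ as $\beta_1,\dots,\beta_b$; a loop appears in both lists. We then identify the path $\beta_j\alpha_i$ with the point $(i,j)$ of the rectangle $\{1,\dots,a\}\times\{1,\dots,b\}$, which we give the product order.

\begin{Definition}\label{def:orderable}
The algebra $\Lambda$ is \emph{orderable} if at each vertex $v$ there is a numbering, and a partition of the passages at $v$ into two possibly empty sets $\Pi_v^+$ and $\Pi_v^-$, such that:
\begin{enumerate}
\item[(i)] $\Pi_v^+$ is a lower set, $\Pi^-_v$ is an upper set, and no row or column meets both;
\item[(ii)] for each relation, the passages at $v$ that occur in it are either all maximal elements of $\Pi_v^+$ or all minimal elements of $\Pi_v^-$.
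\end{enumerate}
\end{Definition}

We say that a path $\gamma_m\cdots\gamma_1$ \emph{winds around} the cycle $c=\gamma_l\cdots\gamma_1$ if $l<m$, the arrows of $c$ are distinct, and $\gamma_{s+l}=\gamma_s$ for $1\le s\leq m-l$.

\begin{Lemma}\label{lem:relations}
Let $\Lambda$ be orderable or stringlike. Every relation that repeats an arrow winds around a cycle. In \eqref{eq:definition} it suffices to impose the determinant condition for these cycles.
\end{Lemma}

\begin{proof}
Let $r=\gamma_m\cdots\gamma_1$ repeat an arrow. If $m=2$, it is the square of a loop. If $m>2$, all its subpaths of length two are passages. Under either hypothesis, two passages in $r$ with the same first arrow, or the same second arrow, are equal. So $\gamma_s=\gamma_{s'}$ if and only if $\gamma_{s+1}=\gamma_{s'+1}$, for $s,s'<m$. Taking $l$ to be the least distance between equal arrows proves the first claim.

Let $c'$ be any oriented cycle. Rotating $c'$ changes its characteristic polynomial only by a power of $\lambda$. As $\Lambda$ is finite-dimensional, some relation $r$ occurs in a power of $c'$. If $r$ is not longer than $c'$, it occurs in a rotation of $c'$, and the condition for $c'$ follows from $A_r=0$. Otherwise $r$ repeats an arrow, so it winds around a cycle $c$, and a rotation of $c'$ is a power of $c$. The condition for $c'$ then follows from that for $c$. Indeed, the non-leading coefficients of the characteristic polynomial of a power of a matrix are polynomials without constant term in those of the matrix.
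\end{proof}

\subsection{The splitting}

\begin{Proposition}\label{prop:equal}
If $\Lambda$ is orderable and $\bn=(n,\dots,n)$, then $\cN_{\Lambda,\bn}$ is Frobenius split.
\end{Proposition}

\begin{proof}
For a relation $r$, let $\fa_r$ be generated by the entries of $A_r$ and, if $r$ winds around $c$, by the determinant condition for $c$. By Lemma \ref{lem:relations}, the ideal of $\cN_{\Lambda,\bn}$ is $\fa=\sum_r\fa_r$. Write $\Theta(A_\alpha)=\sum H_\alpha\otimes T_\alpha$ for each arrow $\alpha$.

Call a lower set $D$ in the rectangle at $v$ \emph{allowed} if it contains $\Pi_v^+$ and misses $\Pi_v^-$. There is a unique shuffle of the two words
\[
H_{\alpha_1}\cdots H_{\alpha_a}\qquad\text{and}\qquad T_{\beta_b}\cdots T_{\beta_1}
\]
in which $H_{\alpha_i}$ stands to the left of $T_{\beta_j}$ exactly when $(i,j)\in D$. In this shuffle, $H_{\alpha_i}$ immediately precedes $T_{\beta_j}$ if $(i,j)$ is maximal in $D$, and immediately follows it if $(i,j)$ is minimal outside $D$. Put a star on each letter $H_{\alpha_i}$ whose row meets $\Pi_v^-$ and on each letter $T_{\beta_j}$ whose column meets $\Pi_v^-$. Call the resulting word $w_D$; we read it as a product in $E$.

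Fix a linear form $\ell$ on $E$ with $\ell(1)=1$. For a choice $\bD=(D_v)$ of allowed sets, the expression $\prod_v\ell(w_{D_v})$ is linear in each of the letters $H_\alpha$ and $T_\alpha$. Evaluating it on $\bigotimes_\alpha\Theta(A_\alpha)$ gives a polynomial
\[
F_{\bD}=\sum\prod_v\ell(w_{D_v}).
\]
By Lemma \ref{lem:top}, it is homogeneous of the same degree as $\prod_\alpha\nu(A_\alpha)$ and contains this monomial with coefficient $1$. By \S\ref{sec:frobenius}, it remains to show that $F_\bD$ is compatible with $\fa$. This follows from the next two claims.

\emph{The class of $F_\bD$ modulo $\fa^{[p]}$ does not depend on $\bD$.} Any allowed set at $v$ can be reduced to $\Pi_v^+$ by successively removing maximal elements that are not passages. Such an element is a relation $\beta\alpha$, and removing it interchanges the adjacent letters $H_\alpha$ and $T_\beta$, which may carry stars. If $\alpha\neq\beta$, this changes $F_\bD$ by an element of $\fa_{\beta\alpha}^{[p]}$, by \eqref{eq:Theta} and Proposition \ref{prop:commute}(a); recall that $\theta$ and $\theta'$ commute with $*$. If $\alpha=\beta$, the same follows from Proposition \ref{prop:commute}(b) and its adjoint.

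\emph{For each relation $r$, some $F_\bD$ is compatible with $\fa_r$.} Suppose first that $r$ has length at least three. At each vertex take $D_v=\Pi_v^+$, or take $D_v$ to be the complement of $\Pi_v^-$, according to the alternative in Definition \ref{def:orderable}(ii). Then each passage $\beta\alpha$ of $r$ appears in its word as one of the consecutive factors
\[
H_\alpha T_\beta\qquad\text{or}\qquad T_\beta^*H_\alpha^*=(H_\alpha T_\beta)^*.
\]
Label the distinct arrows of $r$ by $1,\dots,l$, in order. If no arrow is repeated, $F_\bD$ lies in the ideal generated by the entries of
\[
\sum T_1\otimes H_1T_2\otimes\dots\otimes H_{l-1}T_l\otimes H_l.
\]
By \eqref{eq:entries}, the contractions in this tensor form the product $S(A_1)^*\cdots S(A_l)^*=S(A_l\cdots A_1)^*$ and leave the indices of each $S(A_i)$ free. So its entries have the form $\Phi\cdot f_0(B)$, and Proposition \ref{prop:one-relation}(b) applies. If $r$ winds around a cycle, it contains all $l$ passages of that cycle, and $F_\bD$ lies in the ideal generated by the entries of
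\[
\sum H_1T_2\otimes\dots\otimes H_{l-1}T_l\otimes H_lT_1.
\]
These have the form $\Phi\cdot\tr S(B)$, and Proposition \ref{prop:one-relation}(a) applies.

Now suppose that $r=\beta\alpha$ has length two, and corresponds to the point $(i,j)$ at $v$. Let $D$ be the union of $\Pi_v^+$ and the lower set generated by $(i,j)$. Both $D$ and $D\setminus\{(i,j)\}$ are allowed, so we can make $H_\alpha$ and $T_\beta$ adjacent in either order. Put $T_\beta$ first if it carries a star, and second otherwise. The resulting factor is $H_\alpha T_\beta$, or $H_\alpha^*T_\beta$, or the adjoint of one of them. If $\alpha\neq\beta$, the second identity in \eqref{eq:entries} lets us move a star from $H_\alpha$ to $T_\alpha$, and we conclude as above by Proposition \ref{prop:one-relation}(b). If $\alpha=\beta$, we use \eqref{eq:loops} and parts (a) and (c) of that proposition.
\end{proof}

\begin{Theorem}\label{thm:main}
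Let $\Lambda$ be an orderable monomial algebra, in any characteristic. Then $\cN_{\Lambda,\bd}$ is reduced for every $\bd$. In positive characteristic it is Frobenius split.
\end{Theorem}

\begin{proof}
Assume first that the characteristic is positive. Add to $Q$ a new vertex $\infty$ and an arrow $\delta_v:v\to\infty$ for each old vertex $v$. Add the relations $\delta_v\alpha$ for all arrows $\alpha$ ending at $v$. The resulting algebra $\Lambda'$ has no new passages or cycles. It is orderable: insert $\delta_v$ after the outgoing arrows used by $\Pi^+_v$ and before those used by $\Pi_v^-$.

Choose $n>\max_v d_v$. Let $U\subset\cN_{\Lambda',\bn}$ be the affine open subscheme on which the lower right minor of size $n-d_v$ of each $A_{\delta_v}$ is invertible. It is Frobenius split by Proposition \ref{prop:equal}. Over $U$, let $K_v$ be the kernel of the last $n-d_v$ rows of $A_{\delta_v}$. This is a direct summand, trivialized by projection to the first $d_v$ coordinates, and it contains the image of every arrow ending at $v$. So the $K_v$ form a representation of $\Lambda$, and
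\[
\det(\lambda-A_c)=\lambda^{n-d_v}\det(\lambda-A_c|_{K_v})
\]
for each cycle $c$ at $v$. We obtain a morphism $U\to\cN_{\Lambda,\bd}$. It has a section, given by extending the matrices by zero and taking $A_{\delta_v}=\diag(0,1_{n-d_v})$. Hence $\kk[\cN_{\Lambda,\bd}]$ is a retract of $\kk[U]$, and it is Frobenius split.

Finally, $\cN_{\Lambda,\bd}$ comes from a scheme of finite type over $\ZZ$. The set of points of $\Spec\ZZ$ with geometrically reduced fiber is constructible (\cite[Th\'eor\`eme 9.7.7]{EGA}). It contains all closed points, and therefore the generic point.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of the positive parts of Theorems \ref{thm:matrices} and \ref{thm:strings}]
For a stringlike algebra, we can number the arrows at each vertex so that $\Pi_v^+\subset\{(1,1)\}$ and $\Pi_v^-\subset\{(a,b)\}$. Condition (i) of Definition \ref{def:orderable} holds, and (ii) says that no relation crosses itself. So Theorem \ref{thm:main} applies under hypothesis (b) of Theorem \ref{thm:strings}.

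For Theorem \ref{thm:matrices}, discard the matrices with $e_i=1$. Let $\Lambda$ have one vertex and loops $x_i$, with relations $x_ix_j$ $(i\neq j)$ and $x_i^{e_i}$. Its passages are the $x_i^2$ with $e_i>2$. If there are at most two of these, $\Lambda$ is stringlike and no relation crosses itself. By Lemma \ref{lem:relations}, $\cN_{\Lambda,n}=\cN_{n,\be}$.
\end{proof}

\begin{Corollary}\label{cor:no-determinant}
Let $\Lambda$ be a string algebra. Suppose that $Q$ has no oriented cycles, or that $Q$ has no loops and all relations have length two. Then the equations $A_r=0$ alone define a reduced scheme, for every dimension vector.
\end{Corollary}

\begin{proof}
No relation crosses itself or repeats an arrow. So $\cN_{\Lambda,\bd}$ is reduced, and by Lemma \ref{lem:relations} the determinant conditions are redundant.
\end{proof}

The next example uses algebras that need not be stringlike. If the products vanish in one order only, no restriction on the exponents is needed.

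\begin{Corollary}
For all $n$ and $\be$, the equations
\[
A_iA_j=0\ \ (i<j),\qquad A_i^{e_i}=0,\qquad \det(\lambda-A_i)=\lambda^n
\]
define a reduced subscheme of $\Mat_{n\times n}^m$.
\end{Corollary}

\begin{proof}
We may assume that all $e_i\geq2$. In the corresponding monomial algebra, number the loops by $\alpha_i=x_i$ and $\beta_j=x_{m+1-j}$. The passages are the points with $i+j\leq m$, together with the points $(i,m+1-i)$ for which $e_i>2$. They form a lower set, and only its maximal elements occur in relations. Apply Theorem \ref{thm:main} and Lemma \ref{lem:relations}.
\end{proof}

\begin{Remark}
As in \cite{PR}, these results pass to Grassmannians. For example, consider the scheme of rank $n$ quotient modules of $\big(\kk[x,y]/(xy,x^a,y^b)\big)^d$ on which $x$ and $y$ have characteristic polynomial $\lambda^n$. The frame bundle of the universal quotient is open in $\cN_{n,(a,b)}\times\Hom(\kk^d,\kk^n)$, so this scheme is reduced. For $b=1$ it is, up to duality, the special fiber of the standard model.
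\end{Remark}

\section{Sharpness}\label{sec:sharp}

In this section the characteristic is arbitrary. Each proof constructs a point with values in $\kk[t]/(t^2)$, with underlying closed point $M_0$. It then gives a function that is non-zero at this point but vanishes at all closed points near $M_0$. This cannot happen on a reduced scheme.

\subsection{Three matrices}

\begin{proof}[End of the proof of Theorem \ref{thm:matrices}]
Suppose that $e_1,e_2,e_3\geq3$. Let $W=\kk^2$ and $R=\kk[t]/(t^2)$. Choose invertible matrices $B_1,B_2,B_3$ forming a basis of the traceless $2\times2$ matrices. For $i=1,2,3$, let $A_i$ send $(w_0,w_1,w_2,w_3)\in W^4\otimes R$ to the vector with $w_0-tB_iw_i$ in slot $i$ and zero elsewhere. Put $A_i=0$ for $i>3$. Then $A_iA_j=0$ for $i\neq j$, and $A_i^3=0$. For $i\le 3$ the characteristic polynomial of $A_i$ is $\lambda^6\det(\lambda+tB_i)=\lambda^8$. All the $A_i$ kill the direct summand
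\[
\{(tw,B_1^{-1}w,B_2^{-1}w,B_3^{-1}w)\mid w\in W\otimes R\}.
\]
Identify the quotient with the first three slots. We get an $R$-point of $\cN_{6,\be}$. Regard $W\subset\kk^6$ as slot $0$. At this point $A_1^2|_W\neq0$.

For a closed point near $M_0$, the maps $A_1,A_2,A_3$ are injective on $W$, and the map
\[
W^4\longrightarrow\kk^6,\qquad (w_0,w_1,w_2,w_3)\longmapsto w_0+A_1w_1+A_2w_2+A_3w_3,
\]
is surjective. Its kernel has the form $\{(Cw,C_1^{-1}w,C_2^{-1}w,C_3^{-1}w)\}$ with $C_3=B_3$. Here $C$ and the $C_i$ depend regularly on the point, and equal $0$ and $B_i$ at $M_0$. Applying $A_i$ to the resulting identity gives $A_iCw+A_i^2C_i^{-1}w=0$. Thus $A_i$ preserves $A_iW\cong W$ and acts there by $-CC_i$, which must be nilpotent. Hence $\det C=0$ and $\tr(CC_i)=0$ for $i=1,2,3$.

At $M_0$, the orthogonal complement of $C_1,C_2,C_3$ for the trace form is the line spanned by the identity. Near $M_0$ it is therefore a line spanned by an invertible matrix. So $C=0$, and $A_1^2|_W=0$ at all closed points near $M_0$.
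\end{proof}

\subsection{Relations that cross themselves}

\begin{proof}[End of the proof of Theorem \ref{thm:strings}]
Let $r=\gamma_m\cdots\gamma_1$ be a relation containing both passages at a vertex $v$. If some self-crossing relation has distinct arrows, choose $r$ to be one. Write $v_0,\dots,v_m$ for the vertices visited by $r$, and $[s,s']$ for the subpath $\gamma_{s'}\cdots\gamma_{s+1}$. If $r$ winds around a cycle $c$ of length $l$, extend this notation periodically to all integers. By Lemma \ref{lem:relations} there are three cases. In each we select positions $i<j$ carrying the two passages $\gamma_{i+1}\gamma_i$ and $\gamma_{j+1}\gamma_j$ at $v$.

\emph{Case 1: the arrows of $r$ are distinct.} Then $0<i<j<m$, and the only other possible visits to $v$ are at $0$ and $m$. If $v_0=v$, the arrow $\gamma_1$ is not the second arrow of a passage. If $v_m=v$, the arrow $\gamma_m$ is not the first arrow of a passage.

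\emph{Case 2: $r$ winds around $c$, and all relations occurring in powers of $c$ have length greater than $l$.} The cycle $c$ visits $v$ exactly twice, at positions $0\leq i<j<l$.

\emph{Case 3: $r$ winds around $c$, and a relation $[a,b]$ has length at most $l$.} Translate so that $-l\leq a<0$. As $r$ does not contain $[a+l,b+l]$, we have $b>m-l$. The relation $[a,b]$ has distinct arrows, so by our choice of $r$ it omits one of the passages at $v$. This passage occurs at a position $j$ with $b\leq j\leq a+l$. In particular $m-l<j<l$, and $[j,j+l]\in I$. The positions carrying the other passage form a residue class modulo $l$, which has one or two members between $0$ and $m$. If there is one, it lies strictly between $m-l$ and $l$; we call it $i$, and exchange the names if necessary so that $i<j$. If there are two, they are $i$ and $i+l$ with $i<j<i+l$. Since $m>l$, we may then assume $i>0$, after passing to the opposite algebra and transposing all matrices.

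\emph{The point.} Take a vector space with basis $b_s$, where $0\leq s\leq m$ in Cases 1 and 3, and $s\in\ZZ/l$ in Case 2. Place $b_s$ at the vertex $v_s$; this determines $\bd$. Let $b_s^\vee$ be the dual basis. Over $\kk[t]$, put $u_s=b_s$ and $w_s=b_s^\vee$, with the two exceptions
\[
u_j=b_i+tb_j,\qquad w_i=tb_i^\vee-b_j^\vee.
\]
Then $w_s(u_{s'})=0$ for $s\neq s'$, while $w_s(u_s)$ is $t$ for $s=i,j$ and $1$ otherwise. Let an arrow $\gamma$ act by $\sum_{\gamma_s=\gamma}u_s\otimes w_{s-1}$. A path $q$ then acts by
\begin{equation}\label{eq:paths}
A_q=\sum_{[s,s']=q}t^{k(s,s')}\,u_{s'}\otimes w_s.
\end{equation}
In Cases 1 and 3, the sum is over the occurrences of $q$ in $r$, and $k(s,s')$ counts those of $i,j$ that lie strictly between $s$ and $s'$. In Case 2, it is over the occurrences up to translation by $l$, and $k(s,s')$ counts all positions strictly between $s$ and $s'$ that are congruent to $i$ or $j$.

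We check \eqref{eq:definition} modulo $t^2$. In Cases 1 and 3, the relation $r$ acts by a multiple of $t^2$, and no other relation occurs in $r$. All long paths act by zero over the domain $\kk[t]$, so the determinant conditions hold. In Case 2, every relation that occurs has length greater than $l$, so it acts by a multiple of $t^2$. Every cycle acts with rank at most one and with trace divisible by $t^2$. In all cases we obtain a point of $\cN_{\Lambda,\bd}$ over $\kk[t]/(t^2)$.

\emph{The function.} Put $r_2=[i,j]$. In Cases 1 and 3, put $r_1=[0,i]$, $r_3=[j,m]$ and $z=b_0$. In Case 2, put $r_1=r_3=[j,i+l]$ and $z=b_j$. Each of the arrows $\gamma_j$ and $\gamma_{j+1}$ occurs at only one index, so \eqref{eq:paths} gives
\[
A_{r_1}z=b_i,\qquad A_{r_2}=u_j\otimes w_i,\qquad A_{r_3}b_j\not\equiv0\pmod t.
\]
So the vector-valued function $f=A_{r_2}A_{r_1}z$ takes the value $tb_i\ne0$ at our point.

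It remains to show that $f$ vanishes at closed points near $M_0$. The paths $\gamma_{i+1}\gamma_j$ and $\gamma_{j+1}\gamma_i$ are not passages. Hence every closed point satisfies the first two of the equations
\begin{equation}\label{eq:three}
A_{r_2}^2=0,\qquad A_{r_3}A_{r_1}=0,\qquad A_{r_3}A_{r_2}A_{r_1}=0.
\end{equation}
In Cases 1 and 3 the third is $A_r=0$. In Case 2, $A_{r_1}$ is a $2\times2$ matrix of square zero, so it has rank at most one, and $A_{r_1}A_{r_2}A_{r_1}=\tr(A_{r_1r_2})A_{r_1}=0$.

Define two subspaces of $\kk^{d_v}$ as follows. If we are in Case 1 and $v_0=v$, let $K=\ker(b_i^\vee\circ A_{r_1})$; otherwise let $K=\kk^{d_v}$. Then $K$ contains the images of all arrows ending at $v$. If we are in Case 1 or 3 and $r$ visits $v$ at a position $s>j$, let $L$ be spanned by $A_{[j,s]}b_j$; otherwise let $L=0$. Then $L\subset K$, and $L$ is killed by $A_{r_2}$ and $A_{r_3}$. In Case 1 this follows from the remark about $\gamma_m$. In Case 3 we have $s=i+l$, and it follows because $[j,j+l]$ and $\gamma_{j+1}\gamma_i$ lie in $I$.

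At $M_0$, the covector defining $K$ is $b_0^\vee$ and the vector spanning $L$ is $b_s$, whenever they are present. So $K/L$ is two-dimensional near $M_0$, and at $M_0$ it has basis $b_i,b_j$. The following conditions hold at $M_0$, and therefore near it: the vectors $u=A_{r_1}z$ and $u'=A_{r_2}b_j$ are non-zero in $K/L$, and $A_{r_3}$ is non-zero on $K/L$.

Suppose that $u$ and $u'$ were independent in $K/L$. The map $A_{r_2}$ induces an endomorphism of this plane with square zero and image spanned by $u'$. It would send $u$ to a non-zero multiple of $u'$. The map $A_{r_3}$ kills $u$, so it would not kill $u'$. This contradicts the third equation in \eqref{eq:three}. Hence $u$ is a multiple of $u'$ modulo $L$, and $f=A_{r_2}u=0$.
\end{proof}

\end{document}
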